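\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\codim}{codim}

\title{Dilated Kirillov vectors and subconvexity with conductor dropping}
\author{Claude}
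\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound
$$L(\pi_1\otimes\pi_2\otimes\pi_3,\tfrac12)\ll_{\pi_3,\epsilon}C(\pi_1\otimes\pi_2)^{\frac12+\epsilon}\left(\frac{C(\pi_1\otimes\pi_2)}{C(\pi_2\otimes\pi_2)}\right)^{-\delta}$$
for $\PGL_2$ over a number field, due to Hu, Michel and Nelson in the level aspect and to Ye in the spectral and hybrid aspects. A partial fraction identity for the Casimir operator in the Kirillov model replaces all of the stationary phase analysis. The finite places are settled by a recursion, and the Eisenstein case needs no regularization. The proof gives $\delta=1/720$ and allows $\pi_1$ and $\pi_2$ to have arbitrary archimedean components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Subconvexity for Rankin--Selberg $L$-functions}

Let $\FF$ be a number field with adele ring $\A$, and let $\pi_1,\pi_2$ be cuspidal automorphic representations of $\PGL_2(\A)$. For fixed $\pi_3$, the convexity bound for $L(\pi_1\otimes\pi_2\otimes\pi_3,\frac12)$ is $C(\pi_1\otimes\pi_2)^{1/2+\epsilon}$, where $C$ denotes the analytic conductor. Michel and Venkatesh \cite{MV10} lowered the exponent when $\pi_2$ is also fixed, and Humphries and Yang \cite{HY26} have made their Rankin--Selberg bound explicit.

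When $\pi_1$ and $\pi_2$ both vary, $C(\pi_1\otimes\pi_2)$ can be much smaller than its generic size. The extreme case $\pi_1=\pi_2$ is the one relevant to quantum unique ergodicity. Hu, Michel and Nelson \cite{HMN22} obtained a saving away from this case when the archimedean components are bounded. Ye \cite[Theorem 1.1.1]{Ye25} then allowed these components to run over all principal series; see also \cite{Xu25} for an approach by moments to part of the spectral range. The purpose of this paper is to give a simpler proof of Ye's theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $\pi_1,\pi_2$ be cuspidal automorphic representations of $\PGL_2(\A)$. Let $\pi_3$ be a cuspidal or unitary Eisenstein representation which at every place $v$ is induced from a power of $|\cdot|_v$. Then, with $\delta=1/720$,
\begin{equation}\label{eq:main}
L(\pi_1\otimes\pi_2\otimes\pi_3,\tfrac12)\ll_{\FF,\pi_3,\epsilon}C(\pi_1\otimes\pi_2)^{\frac12+\epsilon}\left(\frac{C(\pi_1\otimes\pi_2)}{C(\pi_2\otimes\pi_2)}\right)^{-\delta}.
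\end{equation}
In particular, for real $t$,
\begin{equation}\label{eq:mainRS}
L(\pi_1\otimes\pi_2,\tfrac12+it)\ll_{\FF,t,\epsilon}C(\pi_1\otimes\pi_2)^{\frac14+\epsilon}\left(\frac{C(\pi_1\otimes\pi_2)}{C(\pi_2\otimes\pi_2)}\right)^{-\delta/2}.
\end{equation}
\end{theorem}

The hypothesis of \cite{Ye25} that $\pi_1$ and $\pi_2$ be principal series at infinity is not needed. We have made no attempt to optimize $\delta$.

\begin{corollary}
Fix $\eta>0$. The bounds \eqref{eq:main} and \eqref{eq:mainRS} are subconvex in any family with $C(\pi_2\otimes\pi_2)\ll C(\pi_1\otimes\pi_2)^{1-\eta}$.
\end{corollary}

\subsection{Test vectors for local triple product periods}

As in \cite{MV10,HMN22,Ye25}, the main difficulty is local. Let $F$ be a completion of $\FF$. Let $\pi_1,\pi_2$ now be generic irreducible unitary representations of $G=\PGL_2(F)$ which are $\vartheta$-tempered, where $\vartheta=7/64$ throughout. Put
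\begin{equation}\label{eq:QT}
Q=C(\pi_1\otimes\pi_2)^{1/2},\qquad T=C(\pi_2\otimes\pi_2)^{1/2}.
\end{equation}
Let $\Xi_s$ be the spherical function of the representation unitarily induced from $|\cdot|_F^{s-1/2}$. For $W_i\in\pi_i$, set
$$I^T(s;W_1,W_2)=\int_G\langle gW_1,W_1\rangle\overline{\langle gW_2,W_2\rangle}\,\Xi_s(g)\,dg.$$
We call $s$ a \emph{unitary parameter} if $\frac12\le\Re s\le\frac58$ and $|\cdot|_F^{s-1/2}$ is either unitary or real-valued. Every spherical generic unitary $\vartheta$-tempered representation has such a parameter.

\begin{theorem}\label{thm:local}
For each unitary parameter $s$ there are smooth unit vectors $W_i\in\pi_i$ such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|I^T(s;W_1,W_2)|\gg Q^{-1}$;
\item $I^T(z;W_2,W_2)\ll T^{-1}(T/Q)^{3/4}$ whenever $|\Re z-\frac12|\le\frac18$;
\item $\Psi(2;W_i,W_i)\ll Q$ for $i=1,2$, where $\Psi$ is the Rankin--Selberg integral \eqref{eq:Psi}.
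\end{enumerate}
The implied constants depend only on $\FF$ and, if $F$ is archimedean, on $s$.
\end{theorem}

Parts (i) and (ii) are a version of the test vector conjecture of \cite{HMN22} with spherical third vector. Part (iii) controls mass in the cusp, and is used only when $\pi_3$ is Eisenstein.

\subsection{Dilated Kirillov vectors}

We give $W_1$ and $W_2$ the \emph{same} Kirillov function $h(y/Y)$, where $h$ is a fixed bump function and $|Y|_F\asymp Q$. We never compute their Whittaker functions off the diagonal.

To see why this is possible, take $F=\R$. On compactly supported Kirillov functions, the action of the Lie algebra depends on $\pi_i$ only through the Casimir eigenvalue $\lambda_i$. On the tensor product, the part of the lowering operator that involves the $\lambda_i$ is a multiple of
\begin{equation}\label{eq:key}
\frac{\lambda_1}{y_1}-\frac{\lambda_2}{y_2}=\frac{\lambda_1-\lambda_2}{y_1}-\frac{\lambda_2}{y_1y_2}\,(y_1-y_2).
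\end{equation}
However much the conductor drops, we have $\lambda_1-\lambda_2\ll Q$ and $\lambda_2\ll Q^2$. The factor $y_1-y_2$ is the raising operator, and inside an invariant trilinear form it can be moved to the third vector, which is fixed. Thus the lowering operator effectively has size $Q/Y$. It follows that the Rankin--Selberg integral, as a function of $Y$, satisfies a first order differential equation up to an error $O(Q/Y)$. Both (i) and (ii) come from integrating that equation. The same computation works over $\CC$ and for discrete series.

\subsection{Relation to earlier work}

The only earlier proof known to us is that of \cite{Ye25}. At infinity it develops stationary phase lemmas over $\R$ and $\CC$, finds the asymptotics of translated Whittaker functions, and estimates their Mellin components range by range. All of this is replaced by \S\ref{sec:arch}. For ramified finite places it refers to \cite{HMN22}; we treat these directly in \S\S\ref{sec:cond} and \ref{sec:nonarch}. For Eisenstein $\pi_3$ it uses a deformation and the regularized Plancherel formula; we truncate once and use the ordinary Plancherel formula. No result of \cite{Ye25} or \cite{HMN22} is used. The standard facts that we do use are stated in \S\S\ref{sec:local} and \ref{sec:global}.

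Several ideas are borrowed. The global scheme and the use of bump functions in the Kirillov model come from \cite{Ve10,MV10}; for the latter see also \cite{JN19,BJN23}. The amplifier is that of \cite{DFI94}. That the dilation should have size $Q$ was discovered in \cite{HMN22}, and \S\ref{sec:nonarch} is a short derivation of what is in substance their local result. Evaluating local Rankin--Selberg integrals from their functional equation goes back to \cite{NPS14}. The interpolation in Lemma \ref{lem:soft}, and the majorization by a complementary series in \S\ref{sec:resolution}, follow Nelson \cite{Nel25}; the latter is also used in \cite{Ye25}. The differential equation is modelled on the classical treatment of asymptotics of matrix coefficients \cite{CM82}, and truncation of Eisenstein series is classical as well (compare \cite{Zag82,Ve10}). What we believe to be new is the use of \eqref{eq:key}.

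\section{Preliminaries}

\subsection{Notation and measures}

Let $|\cdot|_F$ be the normalized absolute value and $\zeta_F$ the local zeta function. If $F$ is archimedean, we put $d=[F:\R]$, so that $|x|_F=|x|^d$. We then use Lebesgue measure $dx$, the measure $d^\times y=dy/|y|_F$, and the character $\psi(x)=e^{2\pi i\operatorname{Tr}_{F/\R}x}$. If $F$ is non-archimedean, then $\OO,\pp,\varpi,q$ have their usual meanings, $\psi$ is unramified, and $\OO$ and $\OO^\times$ have volume one for $dx$ and $d^\times y$ respectively. We write
$$n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad n'(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix}.$$
Let $N=\{n(x)\}$, let $K$ be the image in $G$ of $\mathrm O(2)$, $\mathrm U(2)$ or $\mathrm{GL}_2(\OO)$, with probability measure $dk$, and put $H(n(x)a(y)k)=|y|_F$. Then $\Xi_s(g)=\int_KH(kg)^sdk=\Xi_{1-s}(g)$. The measure on $N\backslash G$ is $|y|_F^{-1}d^\times y\,dx$ in the coordinates $a(y)n'(x)$. Up to a constant $\asymp1$, it is $|y|_F^{-1}d^\times y\,dk$ in the coordinates $a(y)k$.

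We always write $\sigma=\Re s$. Implied constants may depend on $\FF$ and $\epsilon$, but not on the place. They do not depend on $\pi_1,\pi_2$ unless this is indicated.

\subsection{Representations of $\PGL_2(F)$}\label{sec:local}

\subsubsection{Kirillov models}

We refer to \cite{JL70} and \cite[\S3]{MV10}. We realize the smooth vectors of $\pi_i$ in the $\psi$-Whittaker model. Their complex conjugates form the $\bar\psi$-Whittaker model of $\pi_i$. A vector $W$ is determined by its Kirillov function $y\mapsto W(a(y))$. Every element of $C_c^\infty(F^\times)$ is a Kirillov function, and the inner product of $L^2(F^\times,d^\times y)$ is $G$-invariant. The function $W(a(y)k)$ is $O_W(|y|_F^{1/2-\vartheta-\epsilon})$ and decays rapidly as $y\to\infty$, uniformly in $k\in K$.

\subsubsection{Local Rankin--Selberg integrals}

For $W_i\in\pi_i$, define
\begin{equation}\label{eq:Psi}
\ell_s(x)=\int_{F^\times}(W_1\overline{W_2})(a(y)n'(x))\,|y|_F^{s-1}d^\times y,\qquad
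\Psi(s;W_1,W_2)=\int_F\ell_s(x)H(n'(x))^sdx.
\end{equation}
Thus $\Psi=\int_{N\backslash G}W_1\overline{W_2}H^s$. For a Schwartz function $\Phi$ on $F^2$, the usual zeta integral is
$$Z(s,W_1\otimes\overline{W_2},\Phi)=\int_F\ell_s(x)\,r_\Phi(x)\,dx,\qquad r_\Phi(x)=\int_{F^\times}\Phi(tx,t)\,|t|_F^{2s}d^\times t.$$
For $\sigma>2\vartheta$, in particular for $\sigma\ge\frac14$, the function $\ell_s$ is continuous, and the Iwasawa decomposition gives
\begin{equation}\label{eq:ellbound}
\ell_s(x)\ll_{W_1,W_2,\sigma}H(n'(x))^{1-\sigma}.
\end{equation}
In this half-plane $\Psi$ and $Z$ converge absolutely, and are holomorphic and bounded in closed vertical strips. The form $Z$ is invariant under $\SL_2(F)$, acting on $\Phi$ by right translation.

Let $\widehat\Phi$ be the symplectic Fourier transform of $\Phi$; this transform is an involution. The local functional equation \cite{JPSS83,Jac09} is
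\begin{equation}\label{eq:FE}
Z(1-s,W_1\otimes\overline{W_2},\widehat\Phi)=\gamma(s)\,Z(s,W_1\otimes\overline{W_2},\Phi),\qquad \gamma(s)=\gamma(\pi_1\otimes\pi_2,\psi,s).
\end{equation}
Let $\Phi^\circ$ be $e^{-d\pi(|x|^2+|y|^2)}$ or the characteristic function of $\OO^2$. It is its own Fourier transform, and $r_{\Phi^\circ}(x)$ is a constant multiple of $\zeta_F(2s)H(n'(x))^s$. Hence
\begin{equation}\label{eq:FEsph}
\zeta_F(2-2s)\Psi(1-s;W_1,W_2)=\gamma(s)\,\zeta_F(2s)\Psi(s;W_1,W_2).
\end{equation}

If $F$ is non-archimedean, write $C(\pi_1\otimes\pi_2)=q^{c_{12}}$, $X=q^{1/2-s}$ and $L(\pi_1\otimes\pi_2,s)=1/A(X)$. Here $A(X)=\prod(1-\alpha X)$ is a real polynomial of degree at most four, with $|\alpha|\le q^{2\vartheta-1/2}$, and
\begin{equation}\label{eq:gammap}
\gamma(1-s)=\varepsilon X^{-c_{12}}A(1/X)/A(X),\qquad|\varepsilon|=1.
\end{equation}
If $F$ is archimedean, then $L(\pi_1\otimes\pi_2,s)=\prod_{j=1}^{4d}\zeta_\R(s+\mu_j)$ and $Q^2\asymp\prod_j(1+|\mu_j|)$. Stirling's formula gives $|\gamma(\sigma+it)|\asymp\prod_j(1+|\mu_j+it|)^{1/2-\sigma}$ for $\frac14\le\sigma\le\frac34$. In particular,
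\begin{equation}\label{eq:gammainf}
\gamma(\tfrac34+it)\ll Q^{-1/2}(1+|t|)^2.
\end{equation}
In this strip we also have $|\gamma(s)|\asymp Q^{1-2\sigma}$ whenever $s$ is real or $F$ is non-archimedean.

\subsubsection{The local trilinear form}

For $|\sigma-\frac12|\le\frac18$ the integral $I^T$ converges absolutely, and there is a constant $c_F\asymp1$ such that
$$I^T(s;W_1,W_2)=c_F\,\Psi(s;W_1,W_2)\,\overline{\Psi(1-\bar s;W_1,W_2)}.$$
For $\sigma=\frac12$ this is \cite[Lemma 3.4.2]{MV10}, extended to non-tempered $\pi_i$ in \cite[Lemma 3.3]{BJN25}, and both sides are holomorphic in $s$. Together with \eqref{eq:FEsph}, it shows that for every unitary parameter $s$,
\begin{equation}\label{eq:lin}
|I^T(s;W_1,W_2)|\asymp Q^{1-2\sigma}|\Psi(s;W_1,W_2)|^2.
\end{equation}

\subsection{Conductors}\label{sec:cond}

Let $F$ be archimedean. The Langlands parameter of $\pi_i$ restricts to $\CC^\times$ as $z^{\nu_i}\bar z^{\nu_i'}\oplus z^{-\nu_i}\bar z^{-\nu_i'}$, where $|\nu_i'|=|\nu_i|$ by unitarity. Put
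$$\lambda_i=\nu_i^2-\tfrac14,\qquad R=(1+|\nu_1+\nu_2|)(1+|\nu_1-\nu_2|).$$
The tensor product has exponents $\pm\nu_1\pm\nu_2$, and therefore
\begin{equation}\label{eq:R}
Q\asymp R^d,\qquad|\lambda_1-\lambda_2|\le R,\qquad1+2|\nu_i|\le R,\qquad|\lambda_i|\le R^2.
\end{equation}

Let $F$ be non-archimedean, and put $c=\max\{2,c(\pi_1),c(\pi_2)\}$, where $c(\pi_i)$ is the conductor exponent.

\begin{lemma}\label{lem:cond}
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If $q$ is odd and $c_{12}>0$, then $c\le c_{12}$ and $\deg A\le2$.
\item If $q$ is odd and $c_{12}=0$, then $\pi_1\otimes\eta$ and $\pi_2\otimes\eta$ are unramified for some character $\eta$ with $\eta^2=1$.
\item If $q$ is even, then $c\le c_{12}+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local Langlands correspondence attaches to $\pi_i$ a Weil--Deligne representation $\rho_i$ with values in $\SL_2(\CC)$, and it preserves $L$-factors and conductors of pairs \cite{HT01}. The conductor exponent of a representation $V$ with monodromy operator $\mathcal N$ is
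$$\codim(\ker\mathcal N)^{I_F}+\int_0^\infty\codim V^{I_F^t}\,dt,$$
where the $I_F^t$ are the upper ramification subgroups of the inertia group $I_F$. For $V=\rho_i$, each codimension is at most $2$. For $V=\rho_1\otimes\rho_2$, each is either $0$ or at least $2$. Indeed, this representation factors through $\SL_2\times\SL_2\to\mathrm{SO}_4$, and $g-1$ has rank at least $2$ for semisimple $g\ne1$ in $\mathrm{SO}_4$, as does every nonzero element of $\mathfrak{so}_4$. The kernel of $\SL_2\times\SL_2\to\mathrm{SO}_4$ is $\{\pm(1,1)\}$.

Let $q$ be odd. For $t>0$ the group $I_F^t$ has no quadratic character, so it acts nontrivially on $\rho_1\otimes\rho_2$ as soon as it does so on one $\rho_i$. If $c_{12}>0$, then $\codim(\ker\mathcal N)^{I_F}\ge2$ for the tensor product. This gives $\deg A\le 2$, and $c\le c_{12}$ follows term by term. If $c_{12}=0$, both monodromy operators vanish and $I_F$ acts on $\rho_1$ and $\rho_2$ by the same sign, which gives (2).

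Let $q$ be even. The underlying Weil group representation of $\rho_i$ is reducible, dihedral, tetrahedral or octahedral. So it becomes $\theta\oplus\theta^{-1}$ over one of the finitely many extensions $F'/F$ of degree at most $24$. For $t\ge t_0(F)$, the group $I_F^t$ lies in the Weil group of $F'$. By class field theory its image in $F'^\times$ is a higher unit group $1+\pp_{F'}^m$ with $m$ large, and the image of $I_F^{t+v_F(2)}$ is $1+2\pp_{F'}^m=(1+\pp_{F'}^m)^2$. If also $t>c_{12}/2$, then $I_F^t$ acts trivially on $\rho_1\otimes\rho_2$. Hence $\theta^2=1$ on $I_F^t$, and $\theta=1$ on $I_F^{t+v_F(2)}$. This gives (3).
\end{proof}

\section{Dilated Kirillov vectors}

\subsection{The construction}

Fix a unitary parameter $s$. If $F$ is non-archimedean, let $h$ be the characteristic function of $\OO^\times$. If $F$ is archimedean, fix $h\in C_c^\infty(F^\times)$ of norm one, supported so close to $1$ that $\int|h(y)|^2|y|_F^{s-1}d^\times y\neq0$; implied constants may then depend on $s$.

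Let $W_i\in\pi_i$ have Kirillov function $h$, and let $\ell_s$ be as in \eqref{eq:Psi}. Thus $\ell_s(0)$ is nonzero and independent of $\pi_1,\pi_2$. For $Y\in F^\times$, the unit vector $W_i^Y=\pi_i(a(1/Y))W_i$ has Kirillov function $h(y/Y)$. Since $n'(x)a(1/Y)=a(1/Y)n'(x/Y)$,
\begin{equation}\label{eq:u}
\Psi(s;W_1^Y,W_2^Y)=|Y|_F^{s-1}u_s(Y),\qquad u_s(Y)=\int_F\ell_s(x/Y)H(n'(x))^sdx.
\end{equation}
We write $u^*_s$ for the same function formed with the pair $(\pi_2,\pi_2)$.

\begin{proposition}\label{prop:dilate}
Exclude the case \textnormal{(2)} of Lemma \ref{lem:cond}. There is $Y\in F^\times$ with $|Y|_F\asymp Q$ such that
$$|u_s(Y)|\gg1,\qquad u^*_{5/8}(Y)\ll1,\qquad\Psi(2;W_i^Y,W_i^Y)\ll Q\quad(i=1,2).$$
\end{proposition}

We prove this in the next two subsections, and deduce Theorem \ref{thm:local} in \S\ref{sec:resolution}.

\subsection{Archimedean places}\label{sec:arch}

We begin with a bound that holds for all vectors.

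\begin{lemma}\label{lem:soft}
For $\frac14\le\sigma\le1$ and any smooth unit vectors $V_i\in\pi_i$, we have $Z(s,V_1\otimes\overline{V_2},\Phi)\ll_{s,\Phi}Q^{\sigma-1}$.
\end{lemma}

\begin{proof}
Let $M(\sigma)$ be the supremum of $|\Gamma(s)^4Q^{1-s}Z(s,V_1\otimes\overline{V_2},\Phi')|$ over $\Re s=\sigma$ and $\Phi'\in\{\Phi,\widehat\Phi\}$. It is finite, and it is log-convex on $[\frac14,1]$ by the three lines theorem. For $\sigma=1$, the first integral in \eqref{eq:Psi} is at most $1$ in absolute value by Cauchy--Schwarz, and $\|r_{\Phi'}\|_1\le\|\Phi'\|_1$. So $M(1)\ll_\Phi1$.

Since $|\Gamma(\frac14-it)/\Gamma(\frac34+it)|^4\asymp(1+|t|)^{-2}$, the relations \eqref{eq:FE} and \eqref{eq:gammainf} give $M(\frac14)\ll M(\frac34)$. But $M(\frac34)\le M(\frac14)^{1/3}M(1)^{2/3}$. Hence $M(\frac14)\ll M(1)$, and $M(\sigma)\ll_\Phi1$ on the whole interval.
\end{proof}

Let $\ee$ and $\ff$ be the derivatives $\partial/\partial x$ at $x=0$ of the actions of $n(x)$ and $n'(x)$. For $F=\CC$ these are Wirtinger derivatives, and we define $\bar\ee,\bar\ff$ using $\partial/\partial\bar x$. For $F=\R$ we put $\bar\ee=\ee$ and $\bar\ff=\ff$. On Kirillov functions $\ee$ is multiplication by $2\pi iy$. With $D=y\,\partial/\partial y$, the Casimir operator $D^2-D+\ee\ff$ acts on $\pi_i$ by $\lambda_i$. Therefore
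\begin{equation}\label{eq:f}
\ff=(2\pi iy)^{-1}(\lambda_i+D-D^2).
\end{equation}
The same formulas hold for $\bar\ee,\bar\ff$, with $\bar y,\bar\lambda_i$ in place of $y,\lambda_i$. In the $\bar\psi$-model, $2\pi i$ is replaced by $-2\pi i$.

We regard a function $\Omega(y_1,y_2)$ in the algebraic tensor product $C_c^\infty(F^\times)\otimes C_c^\infty(F^\times)$ as a sum of vectors $V_1\otimes\overline{V_2}$. For real $Y>0$ we put $\Omega^Y(y_1,y_2)=\Omega(y_1/Y,y_2/Y)$.

\begin{lemma}\label{lem:casimir}
For $\frac14\le\sigma\le1$ and $Y\ge R$, we have $Z(s,\Omega^Y,\ff\bar\ff\Phi)\ll_{s,\Omega,\Phi}(R/Y)^2Q^{\sigma-1}$.
\end{lemma}

\begin{proof}
On the tensor product, $\ee$ is multiplication by $2\pi i(y_1-y_2)$. By \eqref{eq:f} and \eqref{eq:key},
$$\ff\,\Omega^Y=\frac1Y\,\Omega_0^Y+\frac{\lambda_1-\lambda_2}{Y}\,\Omega_1^Y+\frac{\lambda_2}{Y^2}\,\ee\,\Omega_2^Y,$$
where
$$\Omega_0=\frac{(D_1-D_1^2)\Omega}{2\pi iy_1}-\frac{(D_2-D_2^2)\Omega}{2\pi iy_2},\qquad\Omega_1=\frac{\Omega}{2\pi iy_1},\qquad\Omega_2=\frac{\Omega}{4\pi^2y_1y_2}.$$
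These three functions lie in the same tensor product and do not depend on $\pi_1,\pi_2$. The invariance of $Z$ and \eqref{eq:R} now give
\begin{equation}\label{eq:step}
|Z(s,\Omega^Y,\ff\Phi)|\le\frac RY\Bigl(|Z(s,\Omega_0^Y,\Phi)|+|Z(s,\Omega_1^Y,\Phi)|\Bigr)+\frac{R^2}{Y^2}\,|Z(s,\Omega_2^Y,\ee\Phi)|.
\end{equation}
Dilation is unitary, so Lemma \ref{lem:soft} bounds the right side by $O((R/Y)Q^{\sigma-1})$. In the same way, $Z(s,\Omega^Y,\bar\ff\Phi)\ll(R/Y)Q^{\sigma-1}$ for every fixed $\Omega$. Now apply \eqref{eq:step} with $\bar\ff\Phi$ in place of $\Phi$. Use the last estimate for the first two terms and Lemma \ref{lem:soft} for the third.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $\frac12\le\sigma\le1$ and $\kappa=d(2s-1)$. There is a constant $c_s\neq0$, independent of $\pi_1,\pi_2$, such that for real $Y\ge R$,
\begin{equation}\label{eq:ode}
Yu_s'(Y)+\kappa u_s(Y)=c_s\,\ell_s(0)+O(R/Y).
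\end{equation}
\end{lemma}

\begin{proof}
Identify $F$ with $\R^d$, and put
$$r(x)=H(n'(x))^s=(1+|x|^2)^{-ds},\qquad r_1(x)=2ds\,(1+|x|^2)^{-ds-1}.$$
Since $u_s(Y)=\int\ell_s(x)\,Y^dr(Yx)\,dx$, the operator $Y\partial_Y$ acts on the kernel $r$ as $\mathcal E=d+x\cdot\nabla$. Differentiation under the integral is justified by \eqref{eq:ellbound}. From $\nabla r=-xr_1$ we get
$$(\mathcal E+\kappa)r=r_1,\qquad\mathcal Er_1=\operatorname{div}(xr_1)=-\Delta r.$$
Writing $m(Y)$ for the left side of \eqref{eq:ode}, we therefore have
$$m(Y)=\int\ell_s(x/Y)\,r_1(x)\,dx,\qquad Ym'(Y)=-\int\ell_s(x/Y)\,\Delta r(x)\,dx.$$
The function $\ell_s$ is bounded and continuous. By dominated convergence, $m(Y)\to c_s\ell_s(0)$ as $Y\to\infty$, where
$$c_s=\int r_1=2ds\,\pi^{d/2}\,\frac{\Gamma(ds+1-d/2)}{\Gamma(ds+1)}\ne0.$$
No uniformity is needed in this limit. Next, $r_{\ff\Phi}=\partial r_\Phi/\partial x$, and likewise for $\bar\ff$. So $\Delta r$ is a fixed multiple of $r_{\ff\bar\ff\Phi^\circ}$, and Lemma \ref{lem:casimir} with $\Omega=h\otimes\bar h$ gives
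$$Ym'(Y)\ll Y^{d(1-\sigma)}\,|Z(s,\Omega^Y,\ff\bar\ff\Phi^\circ)|\ll(R/Y)^{2-d(1-\sigma)}\le R/Y.$$
Integrating $m'$ from $Y$ to $\infty$ proves \eqref{eq:ode}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dilate} for archimedean $F$]
The left side of \eqref{eq:ode} equals $Y^{1-\kappa}(Y^\kappa u_s)'$. Fix $b>1$ with $\int_1^bt^{\kappa-1}dt\ne0$. For $Y\ge R$, integration gives
$$b^\kappa u_s(bY)-u_s(Y)=c_s\ell_s(0)\int_1^bt^{\kappa-1}dt+O(R/Y).$$
Hence, if $B$ is a large enough constant, $|u_s(Y)|\gg1$ for $Y=BR$ or for $Y=bBR$. We take this value of $Y$.

Now apply the lemmas to the pair $(\pi_2,\pi_2)$ at the point $\frac58$. Here $\kappa=d/4>0$, and $R$ becomes $R^*=1+2|\nu_2|\le R$. Lemma \ref{lem:soft} gives $u^*_{5/8}(R^*)\ll1$, and Lemma \ref{lem:ode} gives $(t^\kappa u^*_{5/8}(t))'\ll t^{\kappa-1}$ for $t\ge R^*$. Integrating from $R^*$ to $Y$, we find $u^*_{5/8}(Y)\ll1$.

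Finally, since $d\le2$, H\"older's inequality and \eqref{eq:f} give
$$\Psi(2;W_i^Y,W_i^Y)\ll\sup_{k\in K}\|\ee\,kW_i^Y\|^d\ll\bigl(\|\ee W_i^Y\|+\|DW_i^Y\|+\|\ff W_i^Y\|\bigr)^d\ll(Y+R^2/Y)^d\ll Q.\qedhere$$
\end{proof}

\subsection{Non-archimedean places}\label{sec:nonarch}

If $c(\pi_i)\ge2$, then $W_i$ is the newvector. Otherwise it is a linear combination of the translates of the newvector by $a(\varpi^{-l})$ with $0\le l\le2-c(\pi_i)$; see the formulas in \cite{Sch02}. In both cases $W_i$ is fixed by $K_0(\pp^c)$.

\begin{lemma}\label{lem:support}
If $v(x)>c/2$, then the Kirillov function of $n'(x)W_i$ is supported on $\OO^\times$. In particular, $\ell_s(x)$ is then independent of $s$.
\end{lemma}

\begin{proof}
A Kirillov function is supported on $\OO^\times$ if and only if it is fixed by $n(\OO)$ and its average over $n(\pp^{-1})$ vanishes. We have $v(x)\ge2$ and $2v(x)\ge c+1$. So for $b\in\pp^{-1}$,
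$$n(-b)n'(-x)n(b)n'(x)=\begin{pmatrix}1+bx+b^2x^2&b^2x\\-bx^2&1-bx\end{pmatrix}\in K_0(\pp^c).$$
Thus $n(b)n'(x)W_i=n'(x)n(b)W_i$, and both conditions pass from $W_i$ to $n'(x)W_i$.
\end{proof}

Let $s$ vary in the strip $\frac14\le\sigma\le\frac34$, and recall that $X=q^{1/2-s}$. Put
$$z_j(s)=\zeta_F(2s)\,u_s(\varpi^{-j}),\qquad m_j(s)=\int_\OO\ell_s(\varpi^jx)\,dx,\qquad g_j(s)=\gamma(1-s)X^{2j}.$$

\begin{lemma}\label{lem:recursion}
For $j\ge\max\{c,c_{12}\}/2$ we have
\begin{equation}\label{eq:exact}
z_{j+1}-X^2z_j=1,\qquad(1-X^2)z_j=1-g_{j+1}.
\end{equation}
For the pair $(\pi_2,\pi_2)$ it suffices that $j\ge c/2$. Moreover, $c_{12}$ is even and $\varepsilon=1$ in \eqref{eq:gammap}.
\end{lemma}

\begin{proof}
Since $H(n'(x))=\max\{1,|x|_F\}^{-2}$, the function $H(n'(x))^s-q^{-2s}H(n'(\varpi x))^s$ is $\zeta_F(2s)^{-1}$ times the characteristic function of $\OO$. This gives the first of the identities
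$$z_j(s)-X^2z_{j-1}(s)=m_j(s),\qquad z_j(s)-z_{j-1}(s)=g_j(s)\,m_j(1-s).$$
The second follows from the first at $1-s$, because \eqref{eq:FEsph} says that $z_j(s)=g_j(s)z_j(1-s)$.

Let $j>c/2$. By Lemma \ref{lem:support}, $m_j$ is a constant. Solving the two identities, we obtain
$$(1-X^2)z_{j-1}=m_j(1-g_j),\qquad(1-X^2)z_j=m_j(1-g_{j+1}).$$
Comparing these for consecutive values of $j$ gives $(m_{j+1}-m_j)(1-g_{j+1})=0$. The functions $A(X)$ and $A(1/X)$ have no common zero. So by \eqref{eq:gammap}, $g_{j+1}$ can be identically $1$ only if $A=1$ and $2j+2=c_{12}$. Hence $m_j$ is independent of $j$ for $j>\max\{c,c_{12}\}/2$. Its value is $1$, since $m_j=\ell_s(0)=1$ for $j\ge c$. For the pair $(\pi_2,\pi_2)$, unitarity gives $\ell_1(x)=1$ for all $x$, so $m_j=1$ as soon as $j>c/2$.

This proves \eqref{eq:exact}. Putting $X=\pm1$ there gives $\varepsilon(\pm1)^{c_{12}}=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dilate} for non-archimedean $F$]
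We take $Y=\varpi^{-j}$ for a suitable $j\ge c/2$. At the unitary parameter $s$ we have $|X|\le1$ and $|\zeta_F(2s)|\asymp1$.

If $q$ is odd, take $j=c_{12}/2$. By Lemma \ref{lem:cond}(1), $j\ge c/2$ and $A(X)=1+a_1X+a_2X^2$, where $|a_2|\le q^{-1/2}$. So \eqref{eq:exact} gives
$$z_j=\frac{A(X)-X^2A(1/X)}{(1-X^2)A(X)}=\frac{1-a_2}{A(X)},\qquad|z_j|\gg1.$$
If $q$ is even, let $j_0=\lceil\max\{c,c_{12}\}/2\rceil$. By the first identity of \eqref{eq:exact}, $|z_j|\ge\frac12$ for $j=j_0$ or for $j=j_0+1$, and $q^j\asymp Q$ by Lemma \ref{lem:cond}(3). In both cases $|u_s(Y)|\gg1$.

For the pair $(\pi_2,\pi_2)$ at the point $\frac58$, we have $z_j\ge0$ by definition. Also $g_{j+1}>0$, because $\varepsilon=1$ and $L(\pi_2\otimes\pi_2,s)>0$ for real $s>2\vartheta$. So \eqref{eq:exact} gives $0\le u^*_{5/8}(Y)\le(1-q^{-1/4})^{-1}\ll1$.

Finally, $W_i^Y$ is fixed by $a(1/Y)K_0(\pp^c)a(Y)$. As $2j\ge c$, this group contains the principal congruence subgroup of level $\pp^j$, which is normal in $K$. Hence $W_i^Y(a(y)k)=0$ for $|y|_F>q^j$ and $k\in K$, and $\Psi(2;W_i^Y,W_i^Y)\ll q^j\ll Q$.
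\end{proof}

\subsection{Resolution of the test vector problem}\label{sec:resolution}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take the vectors $W_i^Y$ of Proposition \ref{prop:dilate}, and rename them $W_i$. They satisfy (iii), and by \eqref{eq:u},
\begin{equation}\label{eq:Psibounds}
|\Psi(s;W_1,W_2)|\gg Q^{\sigma-1},\qquad\Psi(\tfrac58;W_2,W_2)\ll Q^{-3/8}.
\end{equation}
In the excluded case we have $Q=T=1$, and we take instead the unit spherical vectors of $\pi_i\otimes\eta$, multiplied by $\eta\circ\det$. The unramified computation expresses each $\Psi$ through local $L$-factors, and shows that $|\Psi|\asymp1$ for $\sigma\ge\frac12$. So (iii) and \eqref{eq:Psibounds} hold in this case too.

Part (i) now follows from \eqref{eq:lin}. For (ii), note that $|\Xi_z|\le\Xi_{\Re z}\le\Xi_{5/8}$, since $\Xi_t(g)$ is a convex function of $t\in\R$ symmetric about $\frac12$. Applying \eqref{eq:lin} to $(\pi_2,\pi_2)$, we get
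$$|I^T(z;W_2,W_2)|\le I^T(\tfrac58;W_2,W_2)\ll T^{-1/4}Q^{-3/4}.\qedhere$$
\end{proof}

\section{Application to subconvexity}

From now on the $\pi_i$ are as in Theorem \ref{thm:main}, and $K$, $H$, $Q$, $T$ denote the products of their local counterparts. We put $P=\max\{1,Q/T\}$. Implied constants may depend on $\pi_3$, and $x\preccurlyeq y$ means that $x\ll_\epsilon Q^\epsilon y$ for every $\epsilon>0$. It suffices to prove
\begin{equation}\label{eq:goal}
L(\pi_1\otimes\pi_2\otimes\pi_3,\tfrac12)\preccurlyeq QP^{-1/360}.
\end{equation}
Indeed, this implies \eqref{eq:main}, and \eqref{eq:mainRS} is the square root of the case where $\pi_3$ is induced from $|\cdot|^{it}$.

\subsection{The triple product formula and standard estimates}\label{sec:global}

\subsubsection{Spectral decomposition}

Give $\XX=\PGL_2(\FF)\backslash\PGL_2(\A)$ its invariant probability measure. The space $L^2(\XX)$ is the orthogonal sum of the \emph{characters} $\eta\circ\det$ with $\eta^2=1$, which we write simply as $\eta$, and of a direct integral $\int\pi\,d\pi$ of cuspidal and unitary Eisenstein representations. The latter carry the norm of the induced model. Only $O(1)$ characters are $K$-invariant.

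All local components of these $\pi$ are $\vartheta$-tempered \cite{BB11}. Consequently a unit vector $\xi_v\in\pi_v$ at a finite place satisfies
\begin{equation}\label{eq:CHH}
\langle g\xi_v,\xi_v\rangle\ll\dim\langle K_v\xi_v\rangle\;\Xi_{1/2}(g)^{3/4},
\end{equation}
see \cite{CHH88} and \cite[\S2.5]{MV10}. The function $\Xi_{1/2}^{3/4}$ has $L^3$-norm $O(1)$.

The set of $\pi$ with $C(\pi)\le x$ has measure $O(x^3)$. For cuspidal $\pi$ this follows from \cite{BM24}, and for Eisenstein $\pi$ from counting Hecke characters. Hence
\begin{equation}\label{eq:weyl}
\int C(\pi)^{-4}d\pi\ll1.
\end{equation}

\subsubsection{$L$-functions}

Global $L$-functions are taken without their archimedean factors. Put $\mathcal L(\pi)=L(\pi,\Ad,1)$ if $\pi$ is cuspidal, and $\mathcal L(\pi)=|L(\chi^2,1)|^2$ if $\pi$ is induced from $\chi$. Then $\mathcal L(\pi)\gg C(\pi)^{-\epsilon}$. For cuspidal $\pi$, both $\mathcal L(\pi)$ and $L(\pi\otimes\pi,1+\epsilon)$ are $O(C(\pi)^\epsilon)$. See \cite{HL94,BH10,Li10}. We also use the convexity bound
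\begin{equation}\label{eq:convexity}
L(\pi_2\otimes\pi_2\otimes\pi,\tfrac12)=L(\pi,\tfrac12)\,L(\Ad\pi_2\otimes\pi,\tfrac12)\ll(T\,C(\pi))^{1+\epsilon},
\end{equation}
which follows from \cite{GJ78,Li10} and the inequality $C(\Pi\otimes\Pi')\ll C(\Pi)^{n'}C(\Pi')^n$ for $\mathrm{GL}_n\times\mathrm{GL}_{n'}$ \cite{BuH97}.

\subsubsection{Period formulas}

Let $\varphi\in\tau$ and $\varphi'\in\tau'$ be cusp forms, and let $\xi\in\pi$ be cuspidal or Eisenstein. Suppose that all three are factorizable unit vectors, spherical outside a finite set $\Sigma$ containing the archimedean places. By \cite{Ich08} and \cite[\S4.4]{MV10},
\begin{equation}\label{eq:ichino}
\Bigl|\int_\XX\varphi\,\overline{\varphi'}\,\xi\Bigr|^2=e^{O(|\Sigma|)}\,\frac{L(\tau\otimes\tau'\otimes\pi,\frac12)}{\mathcal L(\tau)\mathcal L(\tau')\mathcal L(\pi)}\prod_{v\in\Sigma}I_v,
\end{equation}
where $I_v$ is the integral of $\langle g\varphi_v,\varphi_v\rangle\overline{\langle g\varphi'_v,\varphi'_v\rangle}\langle g\xi_v,\xi_v\rangle$ over $\PGL_2(\FF_v)$. If $\xi_v$ is spherical with parameter $z$, then $I_v=I^T(z;\varphi_v,\varphi'_v)$.

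Let $\Gamma=\mathrm B(\FF)\backslash\PGL_2(\FF)$, where $\mathrm B$ is the upper triangular subgroup. For $0<\epsilon<1$, Rankin--Selberg unfolding gives
\begin{equation}\label{eq:unfold}
\int_\XX|\varphi(g)|^2\sum_{\gamma\in\Gamma}H(\gamma g)^{1+\epsilon}dg=e^{O(|\Sigma|)}\,\frac{L(\tau\otimes\tau,1+\epsilon)}{\mathcal L(\tau)}\prod_{v\in\Sigma}\Psi(1+\epsilon;\varphi_v,\varphi_v).
\end{equation}

\subsection{Test vectors and the lower bound}\label{sec:vectors}

We first remove a common quadratic twist. Let $\mathfrak a$ be the product of the odd primes at which $c_{12}=0$ and $\pi_1$ is ramified. Choose $\mathfrak b$, from a fixed set of integral representatives of the class group, such that $\mathfrak{ab}=(\alpha)$ is principal. Twist both $\pi_1$ and $\pi_2$ by the character of $\FF(\sqrt\alpha)/\FF$. This changes neither side of \eqref{eq:goal}.

Let $S$ consist of the archimedean places, the divisors of $2\mathfrak b$, and the finite places with $c_{12}>0$. By Lemma \ref{lem:cond} and \eqref{eq:R}, the representations $\pi_1,\pi_2$ are now unramified outside $S$, and
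$$C(\pi_i)\ll Q^2,\qquad T\ll Q^4,\qquad|S|\ll\log2Q,\qquad e^{O(|S|)}\preccurlyeq1.$$

For $i=1,2$, let $\varphi_i\in\pi_i$ be a factorizable unit vector which is spherical outside $S$, and whose component at $v\in S$ is given by Theorem \ref{thm:local} for a unitary parameter of $\pi_{3,v}$.

If $\pi_3$ is cuspidal, let $\varphi_3$ be its $K$-invariant unit vector. If $\pi_3$ is induced from $\chi$, let $E_t$ be the Eisenstein series attached to the $K$-invariant section for $\chi|\cdot|^{it}$ which is $1$ on $K$. Then let $\varphi_3=\lim_{t\to0}L(\chi^2,1+2it)E_t$. This limit exists even when $\chi^2=1$. By continuity in $t$, the formula \eqref{eq:ichino} holds for $\xi=\varphi_3$ with $\mathcal L(\pi_3)$ replaced by $1$. In both cases $\varphi_3$ depends only on $\pi_3$, and Theorem \ref{thm:local}(i) gives
\begin{equation}\label{eq:lower}
L(\pi_1\otimes\pi_2\otimes\pi_3,\tfrac12)\preccurlyeq Q\,\Bigl|\int_\XX\varphi_1\overline{\varphi_2}\varphi_3\Bigr|^2.
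\end{equation}

\subsection{Upper bounds for the period}

Put $k=3[\FF:\mathbb Q]$. For a smooth function $\phi$ on $\XX$, let $\mathcal S(\phi)$ be the largest sup-norm of its derivatives of order at most $2k$, taken with respect to a fixed basis of the archimedean Lie algebra.

\begin{proposition}\label{prop:period}
If $\phi$ is smooth, $K$-invariant and orthogonal to the characters, then
$$\int_\XX\varphi_1\overline{\varphi_2}\,\phi\preccurlyeq P^{-1/240}\mathcal S(\phi).$$
\end{proposition}

We may assume that $\mathcal S(\phi)=1$. Put $\Theta=\overline{\varphi_2}\phi$. For an integral ideal $\nn=\prod\pp_v^{n_v}$ prime to $S$, a superscript $\nn$ denotes right translation by $\prod a(\varpi_v^{-n_v})$, and $\mu_\nn$ denotes the average over the double coset $\prod_{v\mid\nn}K_va(\varpi_v^{-n_v})K_v$. The operator $\mu_\nn$ is self-adjoint. Since $\vartheta<\frac18$, its norm on the orthogonal complement of the characters is $O(\Nm\nn^{-3/8})$.

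\subsubsection{Correlations}

\begin{lemma}\label{lem:correlation}
We have $\langle\mu_\nn\Theta,\Theta\rangle\preccurlyeq\Nm\nn^{-3/4}+\Nm\nn^{9/2}(T/Q)^{3/8}$.
\end{lemma}

\begin{proof}
As $\Theta$ is spherical outside $S$, the left side equals $\langle\Theta^\nn,\Theta\rangle=\langle\phi^\nn\bar\phi,\varphi_2^\nn\overline{\varphi_2}\rangle$. Both functions in the last pairing are bounded, so we may apply the Plancherel formula. The first is invariant under the subgroup $K_0(\nn)$ of $K$, so only $K_0(\nn)$-invariant vectors contribute.

A $K_0(\nn)$-invariant character $\eta$ is $K$-invariant. Its contribution has absolute value
$$|\langle\mu_\nn\phi,\eta\phi\rangle\langle\mu_\nn\varphi_2,\eta\varphi_2\rangle|\ll\Nm\nn^{-3/4}.$$

For each generic $\pi$, choose a factorizable orthonormal basis $\mathcal B(\pi)$ of $\pi^{K_0(\nn)}$. It has at most $\Nm\nn$ elements. For $\xi\in\mathcal B(\pi)$, apply \eqref{eq:ichino} to $\varphi_2^\nn,\varphi_2,\bar\xi$. At $v\in S$ the vector $\xi_v$ is spherical, and Theorem \ref{thm:local}(ii) applies. At $v\mid\nn$ we have $I_v\ll q_v^{n_v}$ by H\"older's inequality and \eqref{eq:CHH}, because translating a vector does not change the $L^3$-norm of its diagonal matrix coefficient. With \eqref{eq:convexity}, this gives
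\begin{equation}\label{eq:dual}
|\langle\varphi_2^\nn\overline{\varphi_2},\xi\rangle|^2\preccurlyeq\Nm\nn^2\,C(\pi)^2\,(T/Q)^{3/4}.
\end{equation}
Let $\mathcal D$ be $1$ plus the sum of the nonnegative hyperbolic Laplacians at the archimedean places, and let $\Lambda_\pi$ be its eigenvalue on $\pi^{K_0(\nn)}$. Then $C(\pi)\ll\Nm\nn\,\Lambda_\pi^{[\FF:\mathbb Q]}$, so that $\Lambda_\pi^{-2k}\ll(\Nm\nn/C(\pi))^6$. By Cauchy--Schwarz, \eqref{eq:dual} and \eqref{eq:weyl}, the generic contribution is at most
$$\|\mathcal D^k(\phi^\nn\bar\phi)\|_2\Bigl(\int\sum_{\xi\in\mathcal B(\pi)}\Lambda_\pi^{-2k}\,|\langle\varphi_2^\nn\overline{\varphi_2},\xi\rangle|^2d\pi\Bigr)^{1/2}\preccurlyeq\Nm\nn^{9/2}(T/Q)^{3/8}.$$
Here the first factor is $O(1)$, since translation at finite places commutes with differentiation.
\end{proof}

\subsubsection{Amplification}

\begin{proof}[Proof of Proposition \ref{prop:period}]
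Put $J=\int_\XX\varphi_1\Theta$ and $L=P^{1/60}$. Trivially $|J|\le1$. We may therefore assume that $L$ exceeds a large constant multiple of $(\log2Q)^2$; in particular $P=Q/T$.

For a prime $\pp\notin S$ of norm $q$, counting paths in the tree of $\PGL_2(\FF_\pp)$ gives the Hecke relations
$$\mu_\pp^2=\frac{1+q\,\mu_{\pp^2}}{q+1},\qquad\mu_{\pp^j}^2=\sum_{i=0}^jb_i\,\mu_{\pp^{2i}}\quad\text{with }0\le b_i\le q^{i-j},$$
on spherical vectors. Write $\mu_\nn\varphi_1=\omega(\nn)\varphi_1$. By the first relation, $|\omega(\pp^j)|\gg q^{-j/2}$ for $j=1$ or for $j=2$. By the prime ideal theorem, a single $j$ works for a set $\mathcal P$ of $\gg L/\log L$ primes outside $S$ with norms in $[L,2L]$. Cauchy--Schwarz now gives
$$|\mathcal P|^2L^{-j}|J|^2\ll\Bigl\|\sum_{\pp\in\mathcal P}\operatorname{sgn}(\omega(\pp^j))\,\mu_{\pp^j}\Theta\Bigr\|^2\le\sum_{\pp,\pp'\in\mathcal P}|\langle\mu_{\pp^j}\mu_{\pp'^j}\Theta,\Theta\rangle|.$$
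We apply Lemma \ref{lem:correlation}, with $\nn=(\pp\pp')^j$ if $\pp\ne\pp'$, and through the second Hecke relation if $\pp=\pp'$. The right side is then
$$\preccurlyeq|\mathcal P|L^{-j}+|\mathcal P|^2\bigl(L^{-3j/2}+L^{9j}P^{-3/8}\bigr).$$
Hence $|J|^2\preccurlyeq L^{-1/2}+L^{20}P^{-3/8}\ll P^{-1/120}$.
\end{proof}

\subsection{Proof of the main theorem}

If $\pi_3$ is cuspidal, then $\mathcal S(\varphi_3)\ll1$, and \eqref{eq:goal} follows from \eqref{eq:lower} and Proposition \ref{prop:period}.

Let $\pi_3$ be Eisenstein, and put $\hgt(g)=\max_{\gamma\in\Gamma}H(\gamma g)$. By reduction theory, $\hgt\gg1$, the set $\{\hgt>t\}$ has volume $O(1/t)$, and on $\{\hgt>1\}$ the maximum is attained at a single $\gamma$. So $\log\hgt$ is smooth on $\{\hgt>1\}$, with bounded derivatives. The constant term of $\varphi_3$ is $O(H^{1/2}\log H)$ as $H\to\infty$, and the same holds for its derivatives. Hence $\varphi_3$ and its derivatives are $O(\hgt^{2/3})$.

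In particular $\varphi_3$ is integrable. It is orthogonal to the $K$-invariant characters, because a Hecke average $\mu_\pp$ acts on them by $\pm1$, and on $\varphi_3$ by a scalar of absolute value at most $2\sqrt q/(q+1)<1$.

Fix a smooth function $w$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $U\ge2$, put
$$\phi_0=w(\hgt/U)\,\varphi_3,\qquad\phi=\phi_0-\sum_\eta\langle\phi_0,\eta\rangle\eta,$$
where $\eta$ runs over the $K$-invariant characters. We have
$$\langle\phi_0,\eta\rangle=\langle\phi_0-\varphi_3,\eta\rangle\ll\int_{\hgt>U}\hgt^{2/3}\ll U^{-1/3}.$$
Thus $\phi$ satisfies the hypotheses of Proposition \ref{prop:period}, and
$$\mathcal S(\phi)\ll U^{2/3},\qquad\varphi_3-\phi\ll U^{-1/3}\hgt.$$

For $v\in S$ we have $\Psi(1;\varphi_{i,v},\varphi_{i,v})\asymp1$. So H\"older's inequality and Theorem \ref{thm:local}(iii) give $\Psi(1+\epsilon;\varphi_{i,v},\varphi_{i,v})\ll Q_v^\epsilon$. Since $\hgt(g)\ll\sum_\gamma H(\gamma g)^{1+\epsilon}$, it follows from \eqref{eq:unfold} that $\int_\XX|\varphi_i|^2\hgt\preccurlyeq1$ for $i=1,2$. By Cauchy--Schwarz and Proposition \ref{prop:period},
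$$\int_\XX\varphi_1\overline{\varphi_2}\varphi_3=\int_\XX\varphi_1\overline{\varphi_2}(\varphi_3-\phi)+\int_\XX\varphi_1\overline{\varphi_2}\,\phi\preccurlyeq U^{-1/3}+U^{2/3}P^{-1/240}.$$
With $U=2P^{1/240}$, the period is $\preccurlyeq P^{-1/720}$. Inserting this in \eqref{eq:lower} proves \eqref{eq:goal}, and with it Theorem \ref{thm:main}.\qed

\end{document}
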